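\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage[utf8]{inputenc}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\p}{\mathbb{P}}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}


\begin{document}

\title[Curves covering the non-properness set]{The optimal degree of curves covering the non-properness set of a polynomial map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\K$ be an algebraically closed field or the field of real numbers, and let $f:\K^n\to\K^m$ be a generically finite polynomial map of degree $d$. We prove that the non-properness set $S_f$ is covered by parametric curves of degree at most $\lfloor d/2\rfloor$, and that this bound is attained for all $m\geq n\geq 2$ and $d\geq 2$. The earlier bounds, due to Jelonek and Laso\'n, were $d-1$ in characteristic zero and $d$ in positive characteristic, where $d-1$ was conjectured. In place of generic finiteness it suffices that $f$ is not invariant under the translations along a line.

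For a generically finite map of degree $d$ on a closed set in which $r$ general points can be joined by a parametric curve of degree at most $e$, we obtain the bound $\lfloor ed/r\rfloor$. For $r=1$ this removes the factor $2$ from the known real estimate.

As an application we find the optimal bound for complex maps with finite fibers. It is $\lfloor d/3\rfloor$ for $n=2$ and $\lfloor d/2\rfloor$ for $n\geq 3$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $\K$ is an algebraically closed field of any characteristic, or $\K=\R$. A \emph{closed set} $X\subset\K^n$ is an algebraic set with the Zariski topology in the first case, and a closed semialgebraic set with the Euclidean topology in the second. Let $f:X\to\K^m$ be a polynomial map. We call it \emph{generically finite} if the points which are isolated in their fibers are dense in $X$.

\begin{definition}
The \emph{non-properness set} $S_f$ consists of the points $y\in\K^m$ having no open neighborhood $U$ for which $f:f^{-1}(U)\to U$ is proper.
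\end{definition}

A \emph{parametric curve} is a non-constant polynomial map $\gamma:\K\to\K^m$. The degree of a polynomial map is the largest degree of its components. Jelonek introduced the set $S_f$ and discovered that, for maps of affine spaces, it is covered by parametric curves \cite{jel,jel1}; see \cite{eh} for a survey. The best bounds for the degrees of these curves that we know of are due to Jelonek and Laso\'n.

\begin{theorem}[\cite{jl,jl2}]\label{known}
Let $f:X\to\K^m$ be a generically finite polynomial map of degree $d$.
\begin{enumerate}
\item If $X=\K^n$, then $S_f$ is covered by parametric curves of degree at most $d-1$ in characteristic zero, and at most $d$ in positive characteristic.
\item If $X$ is an algebraic set covered by parametric curves of degree at most $e$, then $S_f$ is covered by parametric curves of degree at most $ed$ for $\K=\C$, and at most $2ed$ for $\K=\R$.
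\end{enumerate}
\end{theorem}

It is conjectured in \cite[Section 3]{jl2} that the bound $d-1$ holds in every characteristic. This bound is described in \cite{jl} as best possible, but the example given there has $d=2$. Our main result proves the conjecture and shows that $d-1$ is never optimal for $d\geq 3$ (Theorems \ref{main} and \ref{sharp}):

\smallskip
\noindent\emph{If $f:\K^n\to\K^m$ is a generically finite polynomial map of degree $d$, then $S_f$ is covered by parametric curves of degree at most $\lfloor d/2\rfloor$. This bound is attained for every $\K$, all $m\geq n\geq 2$ and all $d\geq 2$.}
\smallskip

In fact the curves satisfy $\deg(g\circ\gamma)\leq\frac12\deg(g\circ f)$ for all polynomials $g$ at once, and generic finiteness can be replaced by a much weaker condition.

Our second result concerns other source sets (Theorem \ref{general}):

\smallskip
\noindent\emph{If $r$ general points of a closed set $X$ lie on a parametric curve of degree at most $e$ in $X$, and $f:X\to\K^m$ is generically finite of degree $d$, then $S_f$ is covered by parametric curves of degree at most $\lfloor ed/r\rfloor$.}
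\smallskip

For $r=1$ this replaces $2ed$ in Theorem \ref{known} by the optimal value $ed$, admits semialgebraic sets, and settles the case of positive characteristic, which was left open in \cite{jl2}.

Finally, the maps occurring in the Jacobian problem have finite fibers. We show that this property lowers the bound exactly in dimension two (Theorem \ref{plane} and Corollary \ref{finite}):

\smallskip
\noindent\emph{For polynomial maps $\C^n\to\C^m$ of degree $d$ with finite fibers, the optimal bound is $\lfloor d/3\rfloor$ if $n=2$, and $\lfloor d/2\rfloor$ if $n\geq 3$.}
\smallskip

In \cite{jl} a curve through $y\in S_f$ is obtained as a rescaled limit of images of lines. The lines join a fixed point with points going to infinity whose images tend to $y$. We use the same rescaling, but apply it to lines through \emph{two} such points, one much farther out than the other. In the limit two curves through $y$ appear, and their degrees add up to at most $d$. Breaking off several curves and keeping the one of least degree is familiar from bend-and-break; compare \cite{jlr}.

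\section{Preliminaries}

Constant polynomials, including $0$, are given degree $0$. A set has \emph{degree of $\K$-uniruledness at most $k$} if each of its points lies on a parametric curve of degree at most $k$ contained in the set. For an algebraic set over an algebraically closed field, every irreducible component then has the same property \cite[Section 2]{jl}, so this agrees with the terminology of \cite{jl}.

To treat all fields together we use series in place of sequences. Let $\LL=\K((s^{\Q}))$ be the field of formal series $a=\sum_{q}a_qs^q$, $a_q\in\K$, with well-ordered support in $\Q$. It is complete for the non-archimedean absolute value $|a|=2^{-\ord a}$. If $\K$ is algebraically closed, then so is $\LL$ \cite{ml}. If $\K=\R$, then $\LL$ is real closed, its algebraic closure is $\C((s^\Q))$, the element $s$ is a positive infinitesimal, and $|\cdot|$ defines the order topology.

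For a constructible, respectively semialgebraic, set $X\subset\K^n$ let $X(\LL)\subset\LL^n$ be the set given by the same formula. We always endow it with the topology of $|\cdot|$. We freely use the transfer principle: a first order statement with parameters in $\K$ holds over $\K$ if and only if it holds over $\LL$ (for $\K=\R$ see \cite[Chapter 5]{bcr}).

For $x\in\LL^n$ put $|x|=\max_i|x_i|$. For $\phi\in\LL[t]^n$ let $\|\phi\|$ be the largest absolute value of its coefficients. If $\|\phi\|\leq 1$, then setting $s=0$ gives the \emph{reduction} $\overline\phi\in\K[t]^n$.

In the rest of this section $X\subset\K^n$ is a closed set and $f:X\to\K^m$ is an arbitrary polynomial map.

\begin{definition}
A point $x\in X(\LL)$ \emph{escapes to} $y\in\K^m$ if $|x|>1$ and $|f(x)-y|<1$.
\end{definition}

The points escaping to $y$ form an open subset of $X(\LL)$. For an integer $N\geq1$ the substitution $s\mapsto s^N$ is an automorphism of $\LL$ over $\K$, which preserves the order in the real case. Hence if $x(s)$ escapes to $y$, then so does $x(s^N)$, and $|x(s^N)|=|x(s)|^N$.

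The next two lemmas are standard.

\begin{lemma}\label{arc}
We have $y\in S_f$ if and only if some $x\in X(\LL)$ escapes to $y$. In that case $x$ can be chosen with coordinates in $\K((s))$.
\end{lemma}

\begin{proof}
Let $G$ be the graph of $f$ and $\overline G$ its closure in $\p^n\times\K^m$. The projection $\overline G\to\K^m$ is proper and $G$ is open and dense in $\overline G$. Therefore $S_f$ is the image of $\overline G\setminus G$, which is the part of $\overline G$ over the hyperplane at infinity.

Let $(z,y)\in\overline G\setminus G$. If $\K$ is algebraically closed, take a branch at $(z,y)$ of an irreducible curve in $\overline G$ which meets $G$. If $\K=\R$, the curve selection lemma gives an analytic arc which starts at $(z,y)$ and lies in $G$ for $s>0$. In both cases the Laurent expansion of the first $n$ affine coordinates escapes to $y$.

Conversely, let $x$ escape to $y$, and let $|x_i|=|x|$. In the $i$-th affine chart of $\p^n\times\K^m$ the coordinates of $(x,f(x))$ have absolute value at most $1$. Their reduction is a point $(z,y)$ with $z$ at infinity. If $\K$ is algebraically closed, every polynomial vanishing on $G$ in this chart vanishes at $(x,f(x))$, and hence at $(z,y)$. If $\K=\R$, then $G(\LL)$ meets every ball of positive real radius around $(z,y)$, and by transfer so does $G$. Thus $(z,y)\in\overline G\setminus G$.
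\end{proof}

\begin{lemma}\label{dense}
If $U\subset X$ is a dense constructible, respectively semialgebraic, subset, then $U(\LL)$ is dense in $X(\LL)$.
\end{lemma}

\begin{proof}
For $\K=\R$ this follows by transfer. Otherwise $U$ contains a Zariski dense open subset of $X$. So every $x\in X(\LL)\setminus U(\LL)$ lies on an irreducible curve all but finitely many of whose points are in $U(\LL)$. Apply the implicit function theorem over the complete field $\LL$ to the normalization of this curve. It shows that every neighborhood of $x$ contains infinitely many points of the curve.
\end{proof}

The following lemma is the rescaling argument of \cite[Theorem 3.2]{jl}, written over $\LL$.

\begin{lemma}\label{rescale}
Let $\phi\in\LL[t]^n$ map $\LL$ into $X(\LL)$, and let $f\circ\phi$ be non-constant. Suppose that $\phi(a)$ escapes to $y$. Then there is $\lambda=s^j$, $j\in\Q$, such that $\|f(\phi(a+\lambda t))\|\leq1$ and the reduction $\gamma$ of $f(\phi(a+\lambda t))$ is a parametric curve in $S_f$ with $\gamma(0)=y$.
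\end{lemma}

\begin{proof}
Write $f(\phi(a+t))=\sum_i c_it^i$ with $c_i\in\LL^m$, and choose $\lambda=s^j$ so that $\max_{i\geq1}|c_i\lambda^i|=1$. As $|c_0-y|<1$, the reduction $\gamma$ exists, is non-constant, and $\gamma(0)=y$.

Put $\psi(t)=\phi(a+\lambda t)$. Then $\|\psi\|\geq|\psi(0)|>1$. Dividing $\psi$ by a coefficient of largest absolute value and reducing, we see that $|\psi(\tau)|=\|\psi\|$ for all but finitely many $\tau\in\K$. For these $\tau$ the point $\psi(\tau)$ escapes to $\gamma(\tau)$, so $\gamma(\tau)\in S_f$ by Lemma \ref{arc}. Since $S_f$ is closed, it contains $\gamma(\K)$.
\end{proof}

Degrees of reductions are found by counting roots. Roots are always taken in the algebraic closure of $\LL$, with multiplicities. If $p=c\prod_\alpha(t-\alpha)\in\LL[t]$, $a\in\LL$ and $\lambda\in\LL^*$, then by Gauss's lemma
\begin{equation}\label{gauss}
\|p(a+\lambda t)\|=|c|\prod_\alpha\max(|\lambda|,|\alpha-a|).
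\end{equation}

\begin{lemma}\label{roots}
If $\|p(a+\lambda t)\|=1$, then the degree of the reduction of $p(a+\lambda t)$ equals the number of roots of $p$ in the disc $|t-a|\leq|\lambda|$.
\end{lemma}

\begin{proof}
Scale each factor $\lambda t-(\alpha-a)$ to norm $1$. Its reduction has degree one if $|\alpha-a|\leq|\lambda|$, and is a non-zero constant otherwise.
\end{proof}

We can now state our main tool.

\begin{proposition}\label{break}
Let $\phi\in\LL[t]^n$ map $\LL$ into $X(\LL)$, and let $f\circ\phi$ be non-constant. Suppose that $\phi(a_1),\dots,\phi(a_r)$ escape to $y$, and that
\begin{equation}\label{apart}
\|f(\phi(a_i+(a_j-a_i)t))\|>1\qquad\text{for all } i<j.
\end{equation}
Then there is a parametric curve $\gamma$ in $S_f$ with $\gamma(0)=y$ and
$$r\deg(g\circ\gamma)\leq\deg(g\circ f\circ\phi)\qquad\text{for every } g\in\K[y_1,\dots,y_m].$$
\end{proposition}

\begin{proof}
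Lemma \ref{rescale}, applied at $a_i$, gives $\lambda_i$ and a curve $\gamma_i$. We first show that the discs $|t-a_i|\leq|\lambda_i|$ are pairwise disjoint. Let $i<j$. Since $\|f(\phi(a_i+\lambda_it))\|\leq1$, condition \eqref{apart} forces $|a_j-a_i|>|\lambda_i|$. If we had $|a_j-a_i|\leq|\lambda_j|$, then
$$a_i+\lambda_it=a_j+\lambda_j(\beta+\mu t)\qquad\text{with } |\beta|\leq1,\ |\mu|<1.$$
So $\gamma_i(t)=\gamma_j(\overline\beta)$ would be constant, which is false. Thus $|a_j-a_i|$ exceeds both radii, and the discs are disjoint.

Let $g$ be a polynomial over $\K$ and $p=g\circ f\circ\phi$. The reduction of $p(a_i+\lambda_it)$ is $g\circ\gamma_i$. Applying Lemma \ref{roots} to those $i$ for which it is non-zero, we obtain
\begin{equation}\label{sum}
\sum_{i=1}^r\deg(g\circ\gamma_i)\leq\deg(g\circ f\circ\phi).
\end{equation}

Suppose that none of the $\gamma_i$ is as required. Choose $g_i$ with
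$$r\deg(g_i\circ\gamma_i)>N_i:=\deg(g_i\circ f\circ\phi).$$
Then $g_i\circ\gamma_i$ is non-constant, so $N_i>0$ by \eqref{sum}. Replacing the $g_i$ by their powers, we may assume that all $N_i$ are equal to one number $N$. Let $g$ be a general $\K$-linear combination of $g_1,\dots,g_r$. Then $\deg(g\circ f\circ\phi)\leq N$, while $\deg(g\circ\gamma_i)\geq\deg(g_i\circ\gamma_i)>N/r$ for every $i$. This contradicts \eqref{sum}.
\end{proof}

\section{The affine space case}

\begin{definition}
A polynomial map $f:\K^n\to\K^m$ is \emph{cylindrical} if there is $u\in\K^n\setminus\{0\}$ such that $f(x+tu)=f(x)$ for all $x\in\K^n$ and $t\in\K$.
\end{definition}

In other words, after a linear change of coordinates $f$ does not depend on one of the variables. A generically finite map is not cylindrical.

\begin{theorem}\label{main}
Let $f:\K^n\to\K^m$ be a polynomial map of degree $d$ which is not cylindrical. For every $y\in S_f$ there is a parametric curve $\gamma$ in $S_f$ with $\gamma(0)=y$ and
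$$2\deg(g\circ\gamma)\leq\deg(g\circ f)\qquad\text{for every } g\in\K[y_1,\dots,y_m].$$
In particular the $i$-th component of $\gamma$ has degree at most $\frac12\deg f_i$, and $S_f$ has degree of $\K$-uniruledness at most $\lfloor d/2\rfloor$.
\end{theorem}

\begin{proof}
By Lemma \ref{arc} some $z(s)\in\LL^n$ escapes to $y$. Let $us^{-q}$ be its leading term, so that $u\in\K^n\setminus\{0\}$, $q>0$ and $|s^qz(s)-u|<1$. Expand
$$f(x+tv)=f(x)+\sum_{j=1}^dF_j(x,v)t^j,$$
where $F_j$ is a polynomial map over $\K$, homogeneous of degree $j$ in $v$. As $f$ is not cylindrical, there is $j\geq1$ for which $F_j(\cdot,u)$ is not identically zero. The points escaping to $y$ form a non-empty open set. So by Lemma \ref{dense} we can fix a point $x\in\LL^n$ which escapes to $y$ and has $F_j(x,u)\neq0$.

The points $z_N=z(s^N)$ also escape to $y$, and $u_N=s^{qN}(z_N-x)$ tends to $u$ in $\LL^n$ as $N\to\infty$. For large $N$ we therefore have
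$$|F_j(x,z_N-x)|=2^{jqN}|F_j(x,u_N)|=2^{jqN}|F_j(x,u)|>1.$$
Fix such an $N$ and consider the line $\phi(t)=x+t(z_N-x)$. Both $\phi(0)$ and $\phi(1)$ escape to $y$. The last inequality shows that $f\circ\phi$ is non-constant and $\|f\circ\phi\|>1$. Hence Proposition \ref{break} applies with $r=2$, $a_1=0$, $a_2=1$. It remains to note that $\deg(g\circ f\circ\phi)\leq\deg(g\circ f)$.
\end{proof}

Since $\lfloor d/2\rfloor\leq d-1$, the conjecture of \cite{jl2} follows. We record two more consequences.

\begin{corollary}\label{cubic}
If $f:\K^n\to\K^m$ is a generically finite map of degree at most $3$, then $S_f$ is a union of affine lines.
\end{corollary}

For cubic maps \cite{jl} gives a covering by lines and parabolas. Corollary \ref{cubic} applies in particular to the cubic counterexamples to the Jacobian Conjecture. These exist by Alp\"oge's example (see \cite{gao}) and the reduction of degree \cite{bcw}.

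\begin{corollary}
If $\K$ is algebraically closed and $f:\K^2\to\K^m$ is generically finite of degree $d$, then every irreducible component of $S_f$ is a curve of degree at most $d/2$.
\end{corollary}

\begin{example}
The assumption of Theorem \ref{main} cannot be dropped. For the cylindrical map $f(x_1,x_2)=(x_1,x_1^d)$ we have $S_f=\{y_2=y_1^d\}$, and every parametric curve in this set has degree at least $d$.
\end{example}

We turn to optimality. The following construction will also be used in Section \ref{app}.

\begin{lemma}\label{raise}
Let $n\geq2$, and let $\sigma=(\sigma_1,\dots,\sigma_{n-1},x_n):\K^n\to\K^n$ be a polynomial map of degree $c\geq2$ with $S_\sigma=\K^{n-1}\times\{0\}$. Assume that the monomial $x_n^c$ does not occur in $\sigma$. For every $d\geq c$ there is a polynomial map $h:\K^n\to\K^n$ with finite fibers such that $f=h\circ\sigma$ has degree $d$, and some point of $S_f$ lies on no parametric curve in $S_f$ of degree less than $\lfloor d/c\rfloor$.
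\end{lemma}

\begin{proof}
Put $k=\lfloor d/c\rfloor$ and choose $p\in\K[t]$ of degree $k$ with $p'\neq0$. Let $u=(u_1,\dots,u_{n-1})$. The field $\K(u)$ is a finite separable extension of $\K(p(u_1),\dots,p(u_{n-1}))$. As $\K$ is infinite, some linear form $\ell(u)$ over $\K$ is a primitive element of this extension. Define
$$h(u,w)=\big(p(u_1),\dots,p(u_{n-1}),\ \ell(u)+w^d\big),\qquad \eta(u)=h(u,0).$$
Then $h$ has finite fibers and $f=h\circ\sigma$ has degree $d$. For $v\in\LL^n$ we have $|h(v)|\leq1$ if and only if $|v|\leq1$. So Lemma \ref{arc} gives $S_f=h(S_\sigma)=\eta(\K^{n-1})$.

By the choice of $\ell$ there are polynomials $A_0,\dots,A_{n-1}$ with $A_0\circ\eta\neq0$ and $A_i(\eta(u))=u_iA_0(\eta(u))$ for $1\le i\le n-1$. Take $y\in S_f$ with $A_0(y)\neq0$, and let $\gamma$ be a parametric curve in $S_f$ through $y$. The rational functions $\alpha_i=(A_i\circ\gamma)/(A_0\circ\gamma)$ satisfy $\eta(\alpha(t))=\gamma(t)$ for all but finitely many $t\in\K$, hence identically. Thus $p(\alpha_i)$ is a component of $\gamma$, which implies that $\alpha_i$ is a polynomial. Some $\alpha_i$ is non-constant, so $\deg\gamma\geq k$.
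\end{proof}

\begin{theorem}\label{sharp}
For all $m\geq n\geq2$ and $d\geq2$ there is a generically finite polynomial map $f:\K^n\to\K^m$ of degree $d$ such that $S_f$ is not covered by parametric curves of degree less than $\lfloor d/2\rfloor$.
\end{theorem}

\begin{proof}
Take the birational map $\sigma(x)=(x_1x_n,x_2,\dots,x_n)$. The point $(s^{-1},u_2,\dots,u_{n-1},u_1s)$ escapes to $(u,0)$. On the other hand, $|\sigma(x)|\leq1$ and $|x_n|=1$ imply $|x|\leq1$. Hence $S_\sigma=\K^{n-1}\times\{0\}$. Apply Lemma \ref{raise} with $c=2$, and append $m-n$ zero components.
\end{proof}

\section{The case of uniruled sets}

\begin{definition}
Let $r,e\geq1$. A closed set $X$ is \emph{$(r,e)$-connected} if the $r$-tuples of points which lie on a common parametric curve of degree at most $e$ in $X$ form a dense subset of the closed set $X^r$.
\end{definition}

A set with degree of $\K$-uniruledness at most $e$ is $(1,e)$-connected, and $\K^n$ is $(2,1)$-connected.

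\begin{theorem}\label{general}
Let $X\subset\K^n$ be an $(r,e)$-connected closed set, and let $f:X\to\K^m$ be a generically finite map given by polynomials of degree at most $d$. For every $y\in S_f$ there is a parametric curve $\gamma$ in $S_f$ with $\gamma(0)=y$ and
$$r\deg(g\circ\gamma)\leq e\deg(g\circ f)\qquad\text{for every } g\in\K[y_1,\dots,y_m].$$
In particular $S_f$ has degree of $\K$-uniruledness at most $\lfloor ed/r\rfloor$.
\end{theorem}

To verify condition \eqref{apart} we need a boundedness property of curves through a general point.

\begin{lemma}\label{bounded}
Let $X\subset\K^n$ be a closed set, $f:X\to\K^m$ a generically finite polynomial map, and $e\geq1$. There is a dense open subset $U\subset X$, semialgebraic if $\K=\R$, such that every $z\in U(\LL)$ has a neighborhood $B\subset X(\LL)$ and a real constant $C$ with the following property. If $\phi:\LL\to X(\LL)$ is a non-constant polynomial map of degree at most $e$ with $\phi(0)\in B$, then
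\begin{enumerate}
\item $f\circ\phi$ is non-constant,
\item $\|f\circ\phi\|\leq1$ implies $\|\phi\|\leq C$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $b=(b_1,\dots,b_e)\in(\K^n)^e$ put $\phi_{x,b}(t)=x+b_1t+\dots+b_et^e$. The pairs $(x,b)$ with $\phi_{x,b}(\K)\subset X$ form a closed set $V$. For $j\geq1$ let $c_j(x,b)$ be the coefficient of $t^j$ in $f\circ\phi_{x,b}$. Consider the set of all $x$ for which there is $b\neq0$ with $(x,b)\in V$ and $c_j(x,b)=0$ for all $j\geq1$. It is constructible, respectively semialgebraic. It contains no point isolated in its fiber, so its interior in $X$ is empty. Hence its closure $Z$ is nowhere dense in $X$. Put $U=X\setminus Z$. Property (1) holds for any $B\subset U(\LL)$.

We claim that there are a bounded neighborhood $B\subset U(\LL)$ of $z$ and a real number $0<\delta\leq1$ such that
\begin{equation}\label{delta}
\max_{j\geq1}|c_j(x,b)|\geq\delta\qquad\text{whenever } (x,b)\in V(\LL),\ x\in B,\ |b|=1.
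\end{equation}

Let $\K$ be algebraically closed. Choose a polynomial $h$ over $\K$ which vanishes on $Z$ and has $h(z)\neq0$. Let $B$ be a bounded neighborhood of $z$ on which $|h|=|h(z)|$. For each of the $ne$ coordinates $\beta$ of $b$, the function $h(x)\beta$ vanishes at the common zeros of the $c_j$ in $V$. By the Nullstellensatz, a power of $h(x)\beta$ is equal on $V$ to a combination of the components of the $c_j$ with polynomial coefficients. These coefficients are bounded for $x\in B$ and $|b|=1$. Taking $\beta$ with $|\beta|=1$, we get \eqref{delta}.

Let $\K=\R$. Choose $\rho>0$ in $\LL$ so small that $B=\{x\in X(\LL):\sum(x_i-z_i)^2\leq\rho\}$ lies in $U(\LL)$. The set
$$\Big\{(x,b)\in V(\LL):\ x\in B,\ s\leq\sum\nolimits_\beta\beta^2\leq s^{-1}\Big\},$$
where $\beta$ runs over the coordinates of $b$, is closed, bounded and semialgebraic over $\LL$. It contains all pairs occurring in \eqref{delta}. The sum of the squares of the components of all $c_j$ is positive on this set. By \cite[Theorem 2.5.8]{bcr}, continuous semialgebraic maps over a real closed field take closed bounded semialgebraic sets to closed bounded sets. So the sum is bounded below by a positive element of $\LL$, and \eqref{delta} follows.

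Now let $\phi$ be as in the statement, with $\|f\circ\phi\|\leq1$. We can write $\phi(t)=\phi_{x,b}(\mu t)$ with $(x,b)\in V(\LL)$, $x\in B$, $|b|=1$ and $\mu\in\LL^*$. Then $|\mu^jc_j(x,b)|\leq1$ for all $j\geq1$, so $|\mu|\leq\delta^{-1}$ by \eqref{delta}. Thus $\|\phi\|\leq\max(|x|,\delta^{-e})$, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $E\subset X(\LL)$ be the set of points escaping to $y$. It is open, and it contains points of arbitrarily large absolute value. Let $U$ be as in Lemma \ref{bounded}. Since $U(\LL)$ is dense in $X(\LL)$, we can choose successively non-empty open sets $B_1,\dots,B_r\subset E$ and constants $C_1,\dots,C_r$ so that each pair $(B_i,C_i)$ has the property stated in Lemma \ref{bounded}, and
$$|x|>C_i\qquad\text{for } x\in B_j,\ i<j.$$

Apply Lemma \ref{dense} to $X^r$ and the set of tuples lying on a common parametric curve of degree at most $e$ in $X$. We get a non-constant polynomial map $\phi:\LL\to X(\LL)$ of degree at most $e$ and $a_1,\dots,a_r\in\LL$ with $\phi(a_i)\in B_i$. By Lemma \ref{bounded}(1), applied to $\phi(a_1+t)$, the map $f\circ\phi$ is non-constant.

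We check \eqref{apart}. Enlarging each $C_i$ at the moment it is chosen, we may assume that $|x|\le C_i$ on $B_i$; then the $a_i$ are distinct. For $i<j$ put $\psi(t)=\phi(a_i+(a_j-a_i)t)$. We have $\psi(0)\in B_i$ and $\|\psi\|\geq|\psi(1)|>C_i$. So $\|f\circ\psi\|>1$ by Lemma \ref{bounded}(2).

The theorem now follows from Proposition \ref{break}, because $\deg(g\circ f\circ\phi)\leq e\deg(g\circ f)$.
\end{proof}

\begin{corollary}\label{ed}
Let $X$ be an affine variety over an algebraically closed field of any characteristic, or a closed semialgebraic set. If $X$ has degree of $\K$-uniruledness at most $e$, and $f:X\to\K^m$ is generically finite of degree $d$, then $S_f$ has degree of $\K$-uniruledness at most $ed$.
\end{corollary}

\begin{example}
The surface $X=\{x\in\K^4:x_1x_2=1,\ x_4=x_3^e\}$ is covered by parametric curves of degree $e$. For $f=(x_1,x_3,x_4^d)$ we get $S_f=\{(0,t,t^{ed}):t\in\K\}$. So Corollary \ref{ed} is optimal for all $e$ and $d$.
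\end{example}

\begin{example}
Embed $\K^2$ by all monomials of degrees $1,\dots,e$. The image $X$ is $(2,e)$-connected, and every polynomial of degree at most $ed$ on $\K^2$ is given on $X$ by a polynomial of degree at most $d$. By Theorem \ref{sharp}, the bound of Theorem \ref{general} is thus optimal for $r=2$ as well.
\end{example}

\section{An application to maps with finite fibers}\label{app}

In this section $\K=\C$. For a map of the plane, further disjoint discs come from the conjugates of a Puiseux series. We use the description of $S_f$ by such series, which goes back at least to Chau (the dicritical series of \cite{chau}), and recover it from Lemma \ref{rescale}.

\begin{theorem}\label{plane}
Let $f:\C^2\to\C^m$ be a polynomial map of degree $d$ with finite fibers. Every $y\in S_f$ lies on a parametric curve $\gamma$ in $S_f$ such that $3\deg(g\circ\gamma)\leq\deg(g\circ f)$ for every polynomial $g$. In particular $S_f$ has degree of $\C$-uniruledness at most $\lfloor d/3\rfloor$.
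\end{theorem}

\begin{proof}
Take $(x_1,x_2)\in\C((s))^2$ escaping to $y$. After exchanging the coordinates and changing the parameter, we may assume that $x_1=s^{-b}$, $b>0$, and $|x_2|\leq|x_1|$. The map $t\mapsto f(s^{-b},t)$ is non-constant, since $f$ depends on its second variable. Apply Lemma \ref{rescale} to the line $(s^{-b},t)$ at $a=x_2$, obtaining $\lambda=s^j$. Let $\psi(s)$ be the finite sum of the terms of $x_2$ with exponents less than $j$. Then
$$F(s,t)=f(s^{-b},\psi(s)+s^jt)$$
contains no negative powers of $s$. The map $F(0,t)$ differs from the curve of Lemma \ref{rescale} by a shift of $t$, so it is a parametric curve in $S_f$ through $y$. Replacing $s$ by a positive rational power of $s$, we may assume that $b$, $j$ and the exponents of $\psi$ are integers with greatest common divisor $1$. Now $F$ is polynomial in $(s,t)$, and the exponents of $\psi$ lie in $[-b,j)$.

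If $j\leq1$, then $\psi\in\C[s^{-1}]$. So $F(s,0)$ is polynomial both in $s$ and in $s^{-1}$, and hence constant. This is impossible, because $f$ has finite fibers. Thus $j\geq2$.

Let $\nu$ be the greatest common divisor of $b$ and the exponents of $\psi$. It is prime to $j$. For $\zeta^\nu=1$ we have $F(\zeta s,t)=F(s,\zeta^jt)$. It follows that $F(0,t)=\gamma(t^\nu)$, where $\gamma$ is a parametric curve in $S_f$ through $y$. Fix a polynomial $g$ and put
$$k=\deg(g\circ\gamma),\qquad D=\deg(g\circ f),\qquad p(t)=g(f(s^{-b},t)).$$
We have to show that $3k\leq D$, and we may assume $k\geq1$.

For $\zeta^b=1$ the polynomial $p(\psi(\zeta s)+\zeta^js^jt)=g(F(\zeta s,t))$ has reduction $g(\gamma(t^\nu))$. By Lemma \ref{roots}, $p$ has $\nu k$ roots in the disc
$$\Delta_\zeta=\{t:\ord(t-\psi(\zeta s))\geq j\}.$$
There are $b/\nu$ distinct series $\psi(\zeta s)$, and the corresponding discs are disjoint. Hence $bk\leq\deg p\leq D$. This settles the case $b\geq3$.

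Let $b\leq2$. We have $\|p(\psi+s^jt)\|=1$ and $\|p(\psi+s^{-b}t)\|\leq2^{bD}$. Write $o_\alpha=\ord(\alpha-\psi)$ for a root $\alpha$ of $p$. Comparing the two norms by \eqref{gauss}, we get
\begin{equation}\label{growth}
\sum_\alpha\big(\min(j,o_\alpha)-\min(-b,o_\alpha)\big)\leq bD.
\end{equation}
All summands are non-negative, and each root in $\Delta_1$ contributes $j+b$. If $\nu=b$, this gives $k(j+b)\leq D$, so $3k\leq D$.

There remains the case $b=2$, $\nu=1$. Let $q$ be the least odd exponent of $\psi$, so that $-1\leq q<j$. Each of the $k$ roots in $\Delta_{-1}$ has $o_\alpha=q$. Thus \eqref{growth} yields
$$k(j+2)+k(q+2)\leq2D,$$
and $3k\leq D$ unless $j=2$ and $q=-1$. We finish by excluding this last possibility. In that case $\psi=c_{-2}s^{-2}+c_{-1}s^{-1}+c_0+c_1s$ with $c_{-1}\neq0$. Put $\beta=2c_1/c_{-1}$ and consider the parabola
$$P(w)=\big(w^2-\beta,\ c_{-2}(w^2-\beta)+c_{-1}w+c_0\big).$$
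For $w_0=s^{-1}(1+\beta s^2)^{1/2}=s^{-1}+\frac\beta2s+O(s^3)$ we have $P(w_0)=(s^{-2},\psi+s^2\tau)$ with $|\tau|<1$. Hence $|f(P(w_0))|=|F(s,\tau)|\leq1$. As $|w_0|>1$ and $f\circ P$ has complex coefficients, $f\circ P$ is constant. This again contradicts the finiteness of the fibers.
\end{proof}

\begin{example}\label{ex2}
Let $\sigma(x_1,x_2)=(x_1^2x_2-x_1,x_2)$. The fiber over $(u,w)$ is given by $x_2=w$ and $wx_1^2-x_1=u$. So all fibers are finite, and $\sigma$ is proper over $\{w\neq0\}$. The point $(s^{-1},s+us^2)$ escapes to $(u,0)$. Hence $S_\sigma=\C\times\{0\}$.
\end{example}

\begin{example}\label{ex3}
For $n\geq3$ let $\sigma(x)=(x_2x_n-x_1,\ x_2-x_1^2,\ x_3,\dots,x_n)$. On the fiber over $(u,w)$ the coordinates $x_3,\dots,x_n$ are fixed, $x_2=u_2+x_1^2$, and $wx_1^2-x_1=u_1-wu_2$. Again all fibers are finite, and $\sigma$ is proper over $\{w\neq0\}$. The point with
$$x_1=s^{-1},\quad x_2=u_2+s^{-2},\quad x_n=(u_1+x_1)/x_2,\quad x_i=u_i\ \ (2<i<n)$$
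escapes to $(u,0)$. Hence $S_\sigma=\C^{n-1}\times\{0\}$.
\end{example}

\begin{corollary}\label{finite}
Let $m\geq n\geq2$ and $d\geq1$. Let $k\geq 0$ be the least integer such that $S_f$ has degree of $\C$-uniruledness at most $k$ for every polynomial map $f:\C^n\to\C^m$ of degree $d$ with finite fibers. Then $k=\lfloor d/3\rfloor$ for $n=2$, and $k=\lfloor d/2\rfloor$ for $n\geq3$.
\end{corollary}

\begin{proof}
The upper bounds are Theorems \ref{plane} and \ref{main}. When they are positive, they are attained: apply Lemma \ref{raise} to Example \ref{ex2} with $c=3$, or to Example \ref{ex3} with $c=2$, and append $m-n$ zero components.
\end{proof}

\end{document}
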